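# Bounding maximally multipartite entanglement of n qubits on all cuts at once

Claude

*Autonomous unpublished manuscript*

**Abstract** A new upper bound is proved for the average balanced purity of maximally multipartite entangled states (MMES). For every large $n$ there is an $n$-qubit state whose purity on each balanced bipartition lies below the Haar average by a relative margin of at least $c(\sqrt3/2)^n$. For even $n$ this state can have any prescribed n-tangle. The best earlier margin known to us is of order $(1/\sqrt2)^n$, and it holds only on average over bipartitions. The result settles the threshold case of the purity tolerance problem of Zhang, Han and Zhang. We also show that one state can beat the Haar average on every bipartition of every size.

Entanglement across different cuts of a many-qubit state cannot in general be maximized simultaneously. States that are maximally entangled across every cut exist only for 2, 3, 5 and 6 qubits [1, 2]. In 2008, Facchi et al. [3] therefore defined MMES as the minimizers of the average purity $\pi_{ME}$ over balanced bipartitions.

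In 2001, Wong and Christensen [4] introduced the n-tangle $\tau$. In 2014, Zha, Qi and Zhang [5] related it to $\pi_{ME}$ for even $n\le12$ and obtained the lower bounds $13/336$ and $157/7392$ for ten and twelve qubits. They conjectured that an MMES has $\tau=0$ when $n\equiv0$ and $\tau=1$ when $n\equiv2 \pmod 4$. The exact minima for these two sizes are now known to be $1/21$ and $5/224$ [6], and the twelve-qubit MMES are exactly the five-uniform states [7]. For such states Eq. (12) of [5] reads $\pi_{ME}=157/7392+\tau/924$. Hence $\tau=1$, and these known results already refute the conjecture at $n=12$.

For large $n$, the benchmark is the Haar average [8]. In 2026, Trotta et al. [9] showed that equal-modulus states with random phases do slightly better on average. Zhang, Han and Zhang [10] proved that the Haar value is optimal to leading order, both for the mean and for the worst balanced cut. They left open whether all balanced cuts can reach that leading-order value simultaneously. In this article we show that they can, with a margin exponentially larger than that of [9].

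Put $N=2^n$, $m=\lfloor n/2\rfloor$ and $\theta=4^m/N\in\{1,\tfrac12\}$. For a pure state $\psi$,

$$\pi_A=\operatorname{Tr}\rho_A^2,\qquad \pi_{ME}=\binom nm^{-1}\sum_{|A|=m}\pi_A,\qquad \tau=|\langle\psi|\sigma_y^{\otimes n}|\psi^*\rangle|^2 . \tag{1}$$

For $|A|=k$ with $0<k<n$, the random-phase and Haar averages of $\pi_A$ are, respectively [9, 8],

$$\frac{2^k+2^{n-k}-1}{N}<\frac{2^k+2^{n-k}}{N+1}. \tag{2}$$

Thus $2^m\pi_{ME}$ has Haar average $1+\theta-O(1/N)$, and random phases give $1+\theta-2^m/N$. Below, $c$ and $C$ are positive absolute constants that may change from line to line, all $O(\cdot)$ constants are absolute, and $n$ is sufficiently large.

**Theorem 1.** *There is an $n$-qubit state with*

$$2^m\pi_A\le 1+\theta-c\left(\frac{\sqrt3}{2}\right)^n\qquad\text{for every } A \text{ with } |A|=m. \tag{3}$$

*In particular, every MMES has $2^m\pi_{ME}\le1+\theta-c(\sqrt3/2)^n$. For even $n$, a state satisfying (3) exists with each n-tangle $\tau\in[0,1]$.*

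**Theorem 2.** *There is an $n$-qubit state whose purity is strictly below both sides of (2) for every nonempty proper subset $A$.*

Ref. [10, Sec. 3.2] asks when all balanced cuts can satisfy $2^m\pi_A\le1+\varepsilon$. For large $n$ it shows that this is possible for fixed $\varepsilon>\theta$ and impossible for fixed $\varepsilon<\theta$. Theorem 1 answers the remaining case $\varepsilon=\theta$ affirmatively, for both parities. The Haar variance of $\pi_{ME}$ is of order $(3/16)^n$ [11], so our states lie at least $c\,2^{n/2}$ standard deviations below the Haar mean.

We first express the purities through tensors on a real space. Write $|P|$ for the weight of a Pauli string $P$, and $P\subset A$ if its support lies in $A$. Then

$$2^{|A|}\pi_A=\sum_{P\subset A}\langle P\rangle^2 . \tag{4}$$

Let $J$ be complex conjugation $K$ or, for even $n$, the spin flip $\sigma_y^{\otimes n}K$. In both cases $J^2=1$, and $V=\{x:Jx=x\}$ is a real inner product space of dimension $N$.

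Let $\mathcal R$ be the set of Pauli strings commuting with $J$. These are the strings with an even number of factors $\sigma_y$ in the first case, and those of even weight in the second. They form an orthogonal basis of the symmetric matrices on $V$. For $P\notin\mathcal R$, the matrix $iP$ is antisymmetric on $V$, so $\langle P\rangle=0$ for states in $V$.

Let $\mathcal R_A=\{P\in\mathcal R:P\subset A\}$, and define the sign $\chi(P,Q)$ by $PQP=\chi(P,Q)Q$. The indicator of $\mathcal R$ is $(1+s)/2$, where the sign $s$ is a product over qubits. On one qubit, $\sum_p\chi(p,q)=4\delta_{q,I}$ and $\sum_ps(p)\chi(p,q)=\pm2$. Therefore, for $|A|=k$,

$$\sum_{P\in\mathcal R_A}\chi(P,Q)=\tfrac12\left(4^k\,\mathbf 1[Q\subset\bar A]\pm2^k\right). \tag{5}$$

In particular $|\mathcal R_A|=(4^k\pm2^k)/2$.

For a real function $f$ on $\mathcal R$, define

$$\hat f(Q)=\frac1N\sum_{P\in\mathcal R}\chi(P,Q)f(P),\qquad f^\sharp=\frac{f+2\hat f}{3}. \tag{6}$$

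Let $T_f$ be the symmetrization of the 4-tensor $U_f=N^{-1}\sum_Pf(P)\,P\otimes P$. As a map on matrices, $T_f$ annihilates the antisymmetric ones and sends $Q\in\mathcal R$ to

$$\frac1{3N}\sum_Pf(P)\left(P\operatorname{Tr}(PQ)+2PQP\right)=f^\sharp(Q)\,Q. \tag{7}$$

So $T_f=U_{f^\sharp}$. The map $f\mapsto U_f$ is an isometry from $\ell^2(\mathcal R)$ to the Frobenius norm $\|\cdot\|_F$, and symmetrization is an orthogonal projection. Hence $f\mapsto f^\sharp$ is an orthogonal projection.

A *flattening* of a tensor is the matrix obtained by splitting its indices into two nonempty groups. Let $\|T\|_{\rm fl}$ be the largest operator norm of a flattening of $T$. We call $f$ *admissible* if

$$\|f^\sharp\|_\infty\le1,\qquad\|f^\sharp\|_2\le\sqrt N. \tag{8}$$

In that case $\|T_f\|_{\rm fl}\le1$. For the $2|2$ flattenings this follows from (7). For a $1|3$ flattening, the $N\times N$ Gram matrix commutes with every $P\in\mathcal R$, because $T_f$ is invariant under $P^{\otimes4}$. It is therefore scalar, and its trace is $\|f^\sharp\|_2^2\le N$.

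Next we construct a random vector whose fourth cumulant is a prescribed negative multiple of $T_f$. The first lemma is a variant of the ordering argument of Mingo and Speicher [12]. The second uses a decoupled gradient step, in the spirit of the algorithms of Barak et al. [13] for beating a random assignment.

**Lemma 1.** *Contract tensors $S_1,\dots,S_p$ along pairs of indices belonging to different tensors. Suppose that the contraction graph is connected, every tensor keeps a free index, and at least two indices are free. Then the result has $\|\cdot\|_{\rm fl}\le\prod_i\|S_i\|_{\rm fl}$.*

*Proof.* Split the free indices into nonempty sets of inputs and outputs. Let $X$ be the set of tensors carrying an input and $Y$ the set carrying an output. List first $X\setminus Y$, by decreasing graph distance to $Y$. Then list $X\cap Y$, and finally $Y\setminus X$, by increasing distance to $X$. Direct every contraction from the earlier tensor to the later one.

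A tensor in $X\setminus Y$ has a neighbour closer to $Y$, which is listed later. Likewise, a tensor in $Y\setminus X$ has an earlier neighbour. So every tensor has both an incoming and an outgoing index. The chosen flattening is then a product of flattenings of the $S_i$, each tensored with an identity. ∎

**Lemma 2.** *There is an absolute constant $c_0>0$ with the following property. For every symmetric 4-tensor $T$ on $V$ with $\|T\|_{\rm fl}\le1$, there is a random vector $x\in V$, given by an odd polynomial of degree at most three in independent standard Gaussians, whose cumulant tensors satisfy*

$$\kappa_2=I,\qquad\kappa_4=-c_0T,\qquad\|\kappa_6\|_{\rm fl},\ \|\kappa_8\|_{\rm fl}\le C. \tag{9}$$

*Proof.* Let $S$ be a symmetric 4-tensor with $\|S\|_{\rm fl}\le1$, and let $g_0,\dots,g_3$ be independent standard Gaussian vectors. The vector $v=S(g_1,g_2,g_3,\cdot)$ has covariance $\Sigma\le I$, the Gram matrix of a $1|3$ flattening. Put

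$$z=g_1+g_2+g_3+(I-\Sigma)^{1/2}g_0,\qquad x=\tfrac12(z-v).$$

Since $z$ and $v$ are uncorrelated, $\kappa_2=I$. All odd cumulants vanish.

A joint cumulant of products of centred Gaussian variables is the sum over those Wick pairings that connect all the products [14]. Apply this to $\kappa_r$ with $r\ge4$, filling each slot with $z$ or $-v$. There is no pairing inside one $v$, since $g_1,g_2,g_3$ are independent. Two $z$ slots cannot pair, since the diagram would be disconnected. Pairing a $z$ with a factor $g_i$ turns the corresponding index of $S$ into a free index.

Every term is thus, up to sign and the factor $2^{-r}$, a network of $p\ge1$ copies of $S$ as in Lemma 1. The number of terms depends only on $r$, which proves the bounds on $\kappa_6$ and $\kappa_8$. For $r=4$ there are $4\cdot3!$ terms with $p=1$, so

$$16\kappa_4=-24S+R(S),\qquad\|R(S)\|_{\rm fl}\le C_1\|S\|_{\rm fl}^2 .$$

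Here $C_1$ is absolute, and $R$ is a polynomial map into the symmetric tensors.

Set $\epsilon=\min(1,12/C_1)$. The continuous map $S\mapsto\epsilon T/2+R(S)/24$ sends the ball $\|S\|_{\rm fl}\le\epsilon$ of symmetric tensors into itself. By Brouwer's theorem it has a fixed point. At that point $\kappa_4=-\tfrac34\epsilon T$. ∎

Quartic forms in this vector have small variance. For a symmetric 4-tensor $W$ with partial trace $W'_{ab}=\sum_dW_{abdd}$, we claim that

$$\operatorname{Var}W(x,x,x,x)\le C\left(\|W\|_F^2+\|W'\|_F^2\right). \tag{10}$$

By the moment-cumulant formula, the variance is a sum over partitions of the eight indices of $W\otimes W$ into even blocks, with at least one block meeting both copies. A block inside one copy must have size two, and each copy contains at most one such block. Its effect is to replace that copy by $W'$. The remaining blocks give an operator from the remaining indices of one copy to those of the other, of norm at most $C$ by (9). This proves (10). Similarly, $\operatorname{Var}\langle x,Px\rangle=2N+\langle P\otimes P,\kappa_4\rangle\le CN$ for $P\in\mathcal R$.

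We can now prove the general relation from which both theorems follow.

**Proposition 3.** *For every admissible $f$ there is a unit vector $\psi\in V$ such that, for all $A$ with $k=|A|\le n/2$,*

$$2^k\pi_A=1+\frac{4^k-c_0G_f(A)+O(n^62^k)}{N},\qquad G_f(A)=\sum_{P\in\mathcal R_A}f^\sharp(P). \tag{11}$$

*Moreover, $|\langle P\rangle|\le Cn^6N^{-1/2}$ for every $P\ne I$.*

*Proof.* Take $x$ from Lemma 2 with $T=T_f$, and let

$$F_A=\sum_{P\in\mathcal R_A\setminus\{I\}}\langle x,Px\rangle^2 .$$

For $P\in\mathcal R\setminus\{I\}$, Eqs. (7) and (9) give $\mathbb E\langle x,Px\rangle^2=2N-c_0Nf^\sharp(P)$. By (5),

$$\mathbb EF_A=N\left(4^k-c_0G_f(A)+O(2^k)\right).$$

The tensor of $F_A$ is $W=NT_u$, where $u$ is the indicator of $\mathcal R_A\setminus\{I\}$. Thus $\|W\|_F\le2^kN$. By (7), $W'=\tfrac23(|\mathcal R_A|-1)I$, so $\|W'\|_F\le4^k\sqrt N\le2^kN$. By (10), $F_A$ has standard deviation $O(2^kN)$.

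A Gaussian polynomial $Y$ of degree at most 12 satisfies $\|Y\|_p\le(p-1)^6\|Y\|_2$ for $p\ge2$, by hypercontractivity [15]. Taking $p=3n$ in Markov's inequality gives

$$\Pr\left(|Y|>e(3n)^6\|Y\|_2\right)\le e^{-3n}.$$

Apply this to the centred versions of all $F_A$ and all $\langle x,Px\rangle$ with $P\in\mathcal R$. There are at most $2^n+4^n<e^{3n}$ of them. So some $x$ satisfies, for all $A$ with $k\le n/2$ and all $P\neq I$,

$$F_A=\mathbb EF_A+O(n^62^kN),\qquad\|x\|^2=N+O(n^6\sqrt N),\qquad\langle x,Px\rangle=O(n^6\sqrt N).$$

Put $\psi=x/\|x\|$ and use (4). Since $|G_f(A)|\le4^k\le2^k\sqrt N$, the normalization changes the numerator in (11) by only $O(n^62^k)$. ∎

**For balanced cuts,** take $J$ to be the spin flip if $n$ is even and $K$ if $n$ is odd. For $P\in\mathcal R$ of weight $j$, the fractions of $m$-sets $A$ with $P\subset A$ and with $P\subset\bar A$ are

$$w(P)=w_j=\binom mj\Big/\binom nj,\qquad w'(P)=w'_j=\binom{n-m}j\Big/\binom nj .$$

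Let $t=w^\sharp$. Averaging (5) over $A$ gives

$$t=\tfrac13(w+\theta w'+e),\qquad\|e\|_\infty\le N^{-1/2}. \tag{12}$$

We would like to take $f$ proportional to $t$, but the values of $t$ at low weight are too large for (8). We will show that they carry a negligible part of $\|t\|_2$, and then subtract them.

Define

$$b_j=3^j\binom njw_j^2=3^j\binom mj^2\Big/\binom nj,\qquad B=\sum_{j\ \rm even}b_j .$$

By Stirling's formula, the exponential rate of $b_j$ is stationary at $j=n/4$, where it equals $(3/2)^n$, and $b_j\ge c(3/2)^n/\sqrt n$ for $|j-n/4|\le\sqrt n$. Hence $B\ge c(3/2)^n$.

For even $j$, at least half of the strings of weight $j$ belong to $\mathcal R$. Also $\sum_Pw(P)\le4^m\le N$. Since $\sharp$ is an orthogonal projection, (12) gives

$$\|t\|_2^2=\langle w,t\rangle\ge\frac B6-\frac{\sqrt N}3\ge\frac B7 .$$

Consequently

$$L:=\frac{\|t\|_2}{\sqrt N}\ge c\left(\frac{\sqrt3}2\right)^n. \tag{13}$$

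Let $h(P)=t(P)$ if $|t(P)|>L$, and $h(P)=0$ otherwise. Suppose that $h(P)\ne0$ and $|P|=j$. Since $N^{-1/2}\le L$ and $w_j\le w'_j$, Eq. (12) yields

$$L<|t(P)|\le w'_j\le\left(\frac{n-m}{n}\right)^j\le3\cdot2^{-j}.$$

As $2^{-0.21}<\sqrt3/2$, this forces $j\le0.21n$. In that range $w'_j\le2w_j$, so $\|h\|_2^2\le4\sum_{j\le0.21n}b_j$.

The ratio

$$\frac{b_{j+1}}{b_j}=\frac{3(m-j)^2}{(j+1)(n-j)}$$

decreases with $j$ for $j<m$, and it exceeds $1.2$ for $j\le0.23n$. Comparing with $b_j$ at an even $j$ next to $0.23n$, we obtain

$$\|h\|_2^2\le C\,(1.2)^{-0.02n}B\le\tfrac16\|t\|_2^2. \tag{14}$$

Now choose

$$f=\frac{t-3h}{3L},\qquad\text{so that}\qquad f^\sharp=\frac{t-h-2\hat h}{3L}.$$

We have $|t-h|\le L$ and

$$|\hat h|\le\frac{\|h\|_1}N\le\frac{\|t\|_2^2}{LN}=L.$$

Hence $\|f^\sharp\|_\infty\le1$. Also $\|f^\sharp\|_2\le\|f\|_2\le2\|t\|_2/(3L)\le\sqrt N$, so $f$ is admissible.

The function $f^\sharp$ is invariant under permutations of the qubits. Thus $G_f(A)$ is the same for all $m$-sets and equals its average. By (14),

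$$G_f(A)=\langle w,f^\sharp\rangle=\langle t,f\rangle=\frac{\|t\|_2^2-3\|h\|_2^2}{3L}\ge\frac{NL}6 .$$

Proposition 3 now gives $2^m\pi_A\le1+\theta-c_0L/6+O(n^6N^{-1/2})$ for every balanced cut. Therefore (3) holds, by (13).

**For even $n$ and a prescribed n-tangle,** start from the state $\psi\in V$ just obtained. It satisfies $2^m\pi_A(\psi)\le2-\Delta$ on every balanced cut, where $\Delta=c(\sqrt3/2)^n$. Choose $\alpha,\beta\ge0$ with $\alpha^2+\beta^2=1$ and $\alpha^2-\beta^2=\sqrt\tau$. Put $\varphi=\alpha\psi+i\beta y$, where $y\in V$ is a centred Gaussian vector with covariance $I/N$. Then

$$\langle\varphi|P|\varphi\rangle=\begin{cases}\alpha^2\langle\psi,P\psi\rangle+\beta^2\langle y,Py\rangle,&P\in\mathcal R,\\2\alpha\beta\langle\psi,iPy\rangle,&P\notin\mathcal R.\end{cases}$$

The mean square is $\alpha^4\langle\psi,P\psi\rangle^2+2\beta^4/N$ for $P\in\mathcal R\setminus\{I\}$, is $1+2\beta^4/N$ for $P=I$, and is $4\alpha^2\beta^2/N$ for $P\notin\mathcal R$. A balanced set contains $N/2+O(\sqrt N)$ strings of each of the two kinds. Extend $\pi_A$ to unnormalized vectors by (4). Since $\alpha^2\ge\frac12$,

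$$\mathbb E\,2^m\pi_A(\varphi)=2-\alpha^4\left(2-2^m\pi_A(\psi)\right)+O(N^{-1/2})\le2-\frac\Delta4+O(N^{-1/2}). \tag{15}$$

The function $\nu_A=(2^m\pi_A)^{1/4}$ is $N^{1/8}$ times the Schatten 4-norm of the coefficient matrix across the cut. It is therefore $N^{1/8}$-Lipschitz. An $\ell$-Lipschitz function of a standard Gaussian vector exceeds its mean by $n\ell$ with probability at most $e^{-n^2/2}$ [16]. So some $y$ satisfies

$$\nu_A(\varphi)\le\mathbb E\nu_A(\varphi)+nN^{-3/8}$$

for all balanced $A$, together with $\langle\psi,y\rangle=O(nN^{-1/2})$ and $\|y\|=1+O(nN^{-1/2})$.

Replace $y$ by its normalized component orthogonal to $\psi$. This moves $\varphi$ by $O(nN^{-1/2})$ and each $\nu_A$ by $O(nN^{-3/8})=o(\Delta)$. By (15) and Jensen's inequality, the resulting unit vector has $2^m\pi_A\le2-\Delta/5$ on every balanced cut. Its spin flip is $\alpha\psi-i\beta y$, so its n-tangle is $(\alpha^2-\beta^2)^2=\tau$. This completes the proof of Theorem 1. ∎

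**For cuts of all sizes,** it suffices to treat $1\le k=|A|\le n/2$, since complementary purities agree. Take $J=K$, and let $f$ be the indicator of

$$\mathcal B=\{P\in\mathcal R:1\le|P|\le n/6\}.$$

With $H$ the binary entropy, the Hamming ball estimate familiar from the Gilbert–Varshamov bound gives

$$|\mathcal B|\le2^{n(H(1/6)+\frac16\log_23)}\le N.$$

Hence $|\hat f|\le1$ and $\|f^\sharp\|_2\le\sqrt N$, so $f$ is admissible. By (5) and (6),

$$G_f(A)\ge\tfrac13\left(|\mathcal B\cap\mathcal R_A|-2^k\right).$$

Counting strings made of $\sigma_x$ and $\sigma_z$ gives, for large $k$,

$$|\mathcal B\cap\mathcal R_A|\ge\binom k{\lfloor k/3\rfloor}2^{\lfloor k/3\rfloor}\ge2^{5k/4},$$

because $H(1/3)+1/3>5/4$. Let $k_0=\lfloor25\log_2n\rfloor$. For $k>k_0$ we have $n^62^k\le n^{-1/4}2^{5k/4}$, so Proposition 3 gives a state $\psi$ with

$$2^k\pi_A\le1+\frac{4^k-c\,2^{5k/4}}N\qquad(k_0<k\le n/2). \tag{16}$$

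It remains to correct the small marginals. Let $\eta=Cn^6N^{-1/2}$ be the bound on Pauli expectations in Proposition 3. Let $\mathcal P=\{P\in\mathcal R:1\le|P|\le k_0\}$, which has size $M=2^{O(\log^2n)}$. For real coefficients $|a_P|\le\eta$, put

$$\psi_a=\psi+\sum_{P\in\mathcal P}a_PP\psi\in V,$$

and set $a_Q=0$ for $Q\notin\mathcal P$. For $Q\in\mathcal R$, expansion gives

$$\langle\psi_a,Q\psi_a\rangle=\langle\psi,Q\psi\rangle+2a_Q+r_Q(a),\qquad|r_Q(a)|\le3M^2\eta^2 .$$

Since $3M^2\eta\le1$, the continuous map

$$a\mapsto\left(-\tfrac12\left[\langle\psi,Q\psi\rangle+r_Q(a)\right]\right)_{Q\in\mathcal P}$$

sends the cube $[-\eta,\eta]^{\mathcal P}$ into itself. At a fixed point, all expectations in $\mathcal P$ vanish. The normalized state $\psi_a$ then has $\pi_A=2^{-k}$ whenever $k\le k_0$.

After normalization, every other nontrivial Pauli expectation has changed by $O(M^2\eta^2)$. So $2^k\pi_A$ has increased by at most $O(4^kM^2\eta^3)$. The ratio of this quantity to $2^{5k/4}/N$ is $O(n^{18}M^2N^{-1/8})$, which tends to zero. Thus (16) survives with a smaller $c$.

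In both ranges of $k$ we obtain $2^k\pi_A<1+(4^k-2^k)/N$. The right side is $2^k$ times the smaller quantity in (2). This proves Theorem 2. ∎

In summary, for all large $n$ the normalized purity $2^m\pi_A$ can be brought below its limiting optimum $1+\theta$ by $c(\sqrt3/2)^n$ on all balanced cuts at once, and for even $n$ this can be done with any n-tangle. A second state beats the Haar and random-phase averages on every bipartition. The constants and the threshold on $n$ have not been made explicit. Proposition 3 cannot give a better rate: the mean of $G_f(A)$ over balanced cuts is at most $NL$ for every admissible $f$, and $\|t\|_2^2\le\sum_jb_j=O((3/2)^n)$. Whether $(\sqrt3/2)^n$ is the true order of the gap, and which n-tangle the exact minimizers have for large $n$, remain open.

**References**

[1] A. J. Scott, Phys. Rev. A 69, 052330 (2004).

[2] F. Huber, O. Gühne and J. Siewert, Phys. Rev. Lett. 118, 200502 (2017).

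[3] P. Facchi, G. Florio, G. Parisi and S. Pascazio, Phys. Rev. A 77, 060304(R) (2008).

[4] A. Wong and N. Christensen, Phys. Rev. A 63, 044301 (2001).

[5] X.-W. Zha, J.-X. Qi and Y.-G. Zhang, arXiv:1410.5049.

[6] A. Lewis, *The most entangled states of four and seven qubits*, arXiv:2611.05757, Table 5.

[7] W. Zhang, Z. Han and X. Zhang, *Robust quantum extremal numbers from marginal compatibility*, arXiv:2608.13907, Lemma S9.2.

[8] E. Lubkin, J. Math. Phys. 19, 1028 (1978).

[9] G. Trotta et al., *Multipartite entanglement of random states of qubits*, arXiv:2605.10314.

[10] W. Zhang, Z. Han and X. Zhang, *How many balanced bipartitions can be maximally entangled?*, arXiv:2612.44297.

[11] P. Facchi, G. Florio, U. Marzolino, G. Parisi and S. Pascazio, *Classical statistical mechanics approach to multipartite entanglement*, arXiv:1002.2592.

[12] J. A. Mingo and R. Speicher, J. Funct. Anal. 262, 2272 (2012).

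[13] B. Barak et al., *Beating the random assignment on constraint satisfaction problems of bounded degree*, arXiv:1505.03424.

[14] V. P. Leonov and A. N. Shiryaev, Theory Probab. Appl. 4, 319 (1959).

[15] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chapter 5.

[16] M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, 2001).
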